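\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\supp}{supp}

\title{A Hadwiger-type theorem for closed submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rigid motion invariant functionals on the space of closed oriented submanifolds of $\R^n$ are studied in arbitrary dimension and codimension. Those that are local, and H\"older continuous under a lower bound on the reach, are classified. Up to an isotopy invariant, every such functional is a linear combination of Weyl's tube invariants and a Chern--Simons invariant. For hypersurfaces, the enclosed volume and the odd mean curvature integrals occur as well. Neither an integral representation nor differentiability is assumed. In particular, length and writhe are characterized among all functionals on space curves.
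\end{abstract}

\section{Introduction}

The intrinsic volumes of convex bodies are singled out by three of their properties.

\begin{theorem}[Hadwiger \cite{Hadwiger}]
Every continuous, rigid motion invariant valuation on the convex bodies in $\R^n$ is a linear combination of the intrinsic volumes.
\end{theorem}

For a closed submanifold of $\R^n$, the corresponding quantities are the coefficients in Weyl's formula for the volume of a tube \cite{Weyl}. Federer \cite{Federer} treated both cases at once by introducing sets of positive reach. Here the \emph{reach} of a compact set $A$ is the supremum of all $r$ such that every point at distance less than $r$ from $A$ has a unique nearest point in $A$. On this larger class, continuity takes the following form.

\begin{theorem}[Federer \cite{Federer} Theorem 5.9]\label{thm:Federer}
If compact sets of reach at least $r>0$ converge in the Hausdorff metric, then their curvature measures converge weakly. In particular, their intrinsic volumes converge.
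\end{theorem}

The convergence holds with a H\"older rate \cite{CCM}. Federer asked for a characterization of his curvature measures in the style of Hadwiger's theorem. This was obtained for convex bodies by Schneider \cite{Schneider}, and for unions of sets of positive reach by Z\"ahle \cite{Zahle}, whose notion of continuity allows approximation by polyhedra. Recently, Hadwiger's theorem has been extended to valuations defined only on polytopes \cite{KnoerrPolytopes} and to the sphere \cite{WangWu}. In all of these results, the functional can be evaluated on polytopes, and polytopes can be dissected.

In this article we consider the characterization problem in Weyl's setting, for functionals that are defined only on closed smooth submanifolds. Dissections are then unavailable, and a polyhedral submanifold is not a limit of smooth ones with reach bounded below. The classifications known to us that apply here assume from the outset that the functional is given by differential forms or by a smooth Lagrangian. This is the case for the characterization of the Lipschitz--Killing valuations by Fu and Wannerer \cite{FuWannerer}, and for the study of brane actions with second order field equations in physics \cite{deRhamTolley,HTW}. We remove this assumption and use only locality, invariance, and the H\"older form of Theorem \ref{thm:Federer}. It turns out that the intrinsic volumes do not exhaust the list.

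Fix $1\le m<n$ and set $q=n-m$. Let $\cM$ be the set of smooth, closed, oriented, $m$-dimensional submanifolds of $\R^n$, which need not be connected. Let $\Gr$ be the Grassmannian of oriented $m$-planes with an invariant metric. For $M,M'\in\cM$, we write $d(M,M')$ for the Hausdorff distance between the graphs of their Gauss maps in $\R^n\times\Gr$. All rigid motions are assumed to preserve the orientation of $\R^n$.

\begin{definition}\label{def:main}
A functional $\Phi:\cM\to\R$ is called
\begin{enumerate}
\item \emph{local} if
\[
\Phi(\psi_1M)-\Phi(M)=\Phi(\psi_1M')-\Phi(M')
\]
whenever $(\psi_t)_{t\in[0,1]}$ is a smooth isotopy of $\R^n$ with $\psi_0=\mathrm{id}$ and compact support $K$, and $M,M'\in\cM$ coincide as oriented manifolds on a neighborhood of $K$;
\item \emph{H\"older continuous} if there is $\alpha>0$ such that for every $r>0$ there are $C,\delta>0$ with
\[
|\Phi(M)-\Phi(M')|\le C\,d(M,M')^\alpha
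\]
for all $M,M'\in\cM$ that have reach at least $r$, lie in the ball of radius $1/r$ around the origin, and satisfy $d(M,M')\le\delta$.
\end{enumerate}
\end{definition}

Locality is a weak form of the valuation property. It holds if $\Phi(M_1)+\Phi(M_2)=\Phi(M_3)+\Phi(M_4)$ whenever the currents of integration over these manifolds satisfy the same relation. Neither condition can be omitted below, as the diameter and the integral of the squared norm of the second fundamental form show.

\subsection{Main results}

For $x\in M$, let $S_x$ be the unit sphere of the normal space if $q\ge2$, and the one-point set consisting of the positive unit normal if $q=1$. We equip $S_x$ with its uniform probability measure. Let $\II_\nu$ be the second fundamental form in direction $\nu$, and let $e_j$ denote the $j$th elementary symmetric function of the eigenvalues. Set
\[
H_j(M):=\int_M\int_{S_x}e_j(\II_\nu)\,d\nu\,dx,\qquad 0\le j\le m.
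\]
For even $j$ these are Weyl's invariants. For $q=1$ we also consider the signed enclosed volume $H_{-1}(M):=\frac1n\int_M\langle x,\nu\rangle dx$. Since $H_m$ is an isotopy invariant, the relevant indices are
\[
J:=\{-1,0,\dots,m-1\}\ \text{ if }q=1,\qquad J:=\{j\text{ even}:0\le j\le m-1\}\ \text{ if }q\ge2.
\]
By an \emph{isotopy in $\cM$} we mean a family $M_t=f_t(M)$, $t\in[0,1]$, given by a smooth family of embeddings $f_t:M\to\R^n$. Its Gauss map is $G:[0,1]\times M\to\Gr$, $G(t,x)=df_t(T_xM)$.

\begin{maintheorem}\label{mt:main}
A functional $\Phi:\cM\to\R$ is local, rigid motion invariant, and H\"older continuous if and only if there exist $c_j\in\R$, $j\in J$, and an $\SO(n)$-invariant $(m+1)$-form $P$ on $\Gr$ such that
\begin{equation}\label{eq:main}
\Phi(M_1)-\Phi(M_0)=\sum_{j\in J}c_j\big(H_j(M_1)-H_j(M_0)\big)+\int_{[0,1]\times M}G^*P
\end{equation}
for every isotopy in $\cM$. The constants $c_j$ and the form $P$ are unique.
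\end{maintheorem}

Formula \eqref{eq:main} determines $\Phi$ up to an arbitrary isotopy invariant. The form $P$ is closed because $\Gr$ is a symmetric space, and the last term is the variation of a Chern--Simons invariant \cite{ChernSimons}. A given $P$ arises from a real-valued functional precisely when this term vanishes for all isotopies with $M_0=M_1$. For example, this holds for $m=4k-1$ and the Hirzebruch $L$-form, since mapping tori have signature zero. The resulting functional is a multiple of the $\eta$-invariant of the induced metric \cite{APS}. The simplest case is the following.

\begin{maincorollary}\label{mc:curves}
A functional on closed oriented curves in $\R^3$ is local, rigid motion invariant, and H\"older continuous if and only if it is the sum of an isotopy invariant and a linear combination of length and writhe.
\end{maincorollary}

Under various additional conditions, only the curvature integrals remain.

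\begin{maincorollary}\label{mc:Weyl}
Let $\Phi:\cM\to\R$ be local, rigid motion invariant, and H\"older continuous. Then $\Phi$ is the sum of an isotopy invariant and a linear combination of the $H_j$, $j\in J$, in each of the following cases:
\begin{enumerate}
\item $m$ is even or $q=1$;
\item $\Phi$ is invariant under reflections and independent of the orientation;
\item the estimate in Definition \ref{def:main} holds with $d(M,M')^\alpha$ replaced by $d_H(M,M')^\beta$ for some $\beta>\frac12$, where $d_H$ is the Hausdorff distance in $\R^n$.
\end{enumerate}
\end{maincorollary}

H\"older continuity is used only once in the classification, in Lemma \ref{lem:start}. We do not know whether continuity without a rate is sufficient.

The proof examines the effect of a small bump on $\Phi$. Under parabolic rescaling, rotations degenerate to the addition of linear maps, which is the contraction relating brane actions to Galileon Lagrangians in \cite{deRhamTolley,HTW}. We show that functionals with the limiting invariance are polynomials. These are classified by a method from the theory of valuations on convex functions. Following Goodey and Weil \cite{GoodeyWeil}, Knoerr associated to a homogeneous valuation a distribution supported on the diagonal \cite{KnoerrSupport}, and he showed that in degree $k$ its Fourier--Laplace transform has a Gram determinant as a factor on every $k$-dimensional subspace \cite{KnoerrUnitary}. For vector-valued maps there is a second possibility, which produces the Chern--Simons terms. We return from the limit to $\Phi$ by a compactness argument modeled on Simon's proof of the Schauder estimates \cite{Simon}.

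\subsection{Plan of the article}

Section \ref{sec:flat} contains some elementary estimates for functionals on compactly supported maps and the classification in the limiting case. In Section \ref{sec:increments} we restrict $\Phi$ to graphs and examine the effect of rotations. In Section \ref{sec:characterization} we expand these restrictions at small scales and prove the main results.

\section{Functionals on compactly supported maps}\label{sec:flat}

\subsection{Subdivision estimates}

Let $\cD=C_c^\infty(\R^m,\R^q)$, and let $B_r\subset\R^m$ be the closed ball of radius $r$ around the origin. For $\Lambda\ge1$ set
\[
\cA_\Lambda:=\{u\in\cD:\ \supp u\subset B_\Lambda,\ |D^2u|\le\Lambda\}.
\]
This set is convex, and it is totally bounded in the supremum norm. For a map $u$, a functional $F:\cD\to\R$, and $\epsilon>0$, we write
\[
u_\epsilon(x):=\epsilon^2u(x/\epsilon),\qquad F_\epsilon(u):=F(u_\epsilon),\qquad \Delta_hF(u):=F(u+h)-F(u).
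\]
We use the following quantities, which take values in $[0,\infty]$. All maps in the suprema range over $\cA_\Lambda$.
\begin{align*}
\|F\|_\Lambda&:=\sup|F(u)|,\\
\omega_\Lambda(F,r)&:=\sup\{|F(u)-F(v)|:\ \supp(u-v)\text{ lies in a ball of radius }r\},\\
a_\Lambda(F)&:=\sup\{|\Delta_g\Delta_hF(u)|:\ g\text{ equals an affine map on a neighborhood of }\supp h\},\\
p_\Lambda(F)&:=\sup|\Delta_{h_0}\Delta_{h_1}\cdots\Delta_{h_{m+1}}F(u)|.
\end{align*}
Note that $\|F_r\|_1\le\|F\|_1$ for $r\le1$. The shifted grids in the next proof are a standard device from dimension theory, compare \cite{Ostrand}.

\begin{lemma}\label{lem:estimates}
For every $\Lambda\ge1$ there are $C,\Lambda'\ge1$ such that the following holds for every translation invariant $F:\cD\to\R$ and every $r\in(0,1]$.
\begin{enumerate}
\item $|F(u)-F(v)|\le Cr^{-m}\big(1+r^{-2}\|u-v\|_\infty\big)\,\omega_{\Lambda'}(F,r)$ for $u,v\in\cA_\Lambda$.
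\item $p_\Lambda(F)\le Cr^{-m}\omega_{\Lambda'}(F,r)+Cr^{-m-2}a_{\Lambda'}(F)$.
\item $|F(w)|\le C\big(\|F_\rho\|_1+p_{\Lambda'}(F)\big)$ for $w\in\cA_\Lambda$ with $\supp w\subset B_\rho$.
\item $\omega_\Lambda(F,r)\le C\big(\|F_{2r}\|_1+a_{\Lambda'}(F)+p_{\Lambda'}(F)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $u\ne v$, $N=\lceil r^{-2}\|u-v\|_\infty\rceil$, and $h=(v-u)/N$. Then $|h|\le r^2$ and $|D^2h|\le2\Lambda$, so $|Dh|\le Cr$ by Taylor's formula. Choose a partition of unity $(\chi_i)$ near $B_\Lambda$ consisting of at most $Cr^{-m}$ functions that are supported in balls of radius $r$ with bounded overlap and satisfy $|D^l\chi_i|\le Cr^{-l}$ for $l\le2$. The maps
\[
u+lh+(\chi_1+\dots+\chi_i)h,\qquad 0\le l<N,
\]
belong to $\cA_{\Lambda'}$. They form a chain from $u$ to $v$ with at most $CNr^{-m}$ steps, each of which is supported in a ball of radius $r$.

2. Let $u,h_0,\dots,h_{m+1}\in\cA_\Lambda$ and $\eta=\frac1{8(m+1)}$. For $1\le j\le m+1$, the hyperplanes $\{x_l\in r(\mathbb Z+\frac j{m+1})\}$, $1\le l\le m$, cut $\R^m$ into cubes $K$. We call this the $j$th grid. Choose a partition of unity $(\theta_K)$ with $|D^l\theta_K|\le Cr^{-l}$ such that $\theta_K$ is supported within distance $\eta r$ of $K$. Let $\ell_K$ be the first order Taylor polynomial of $h_j$ at the center of $K$, and set $g_j=\sum_K\theta_K\ell_K$. From $g_j-h_j=\sum_K\theta_K(\ell_K-h_j)$ we obtain $\|g_j-h_j\|_\infty\le Cr^2$ and $g_j\in\cA_{\Lambda'}$. By 1., replacing $h_j$ by $g_j$ for all $j\ge1$ changes the iterated difference by at most $Cr^{-m}\omega_{\Lambda'}(F,r)$, after enlarging $\Lambda'$.

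Parallel hyperplanes of different grids have distance at least $8\eta r$. Given $x\in\R^m$, each of the $m$ coordinates of $x$ is therefore within $3\eta r$ of at most one grid. Hence there is $j$ such that $x$ has distance more than $3\eta r$ from all hyperplanes of the $j$th grid, and then $g_j$ is affine on the ball of radius $2\eta r$ around $x$.

Now join $0$ to $h_0$ by the chain from 1., with $\eta r$ in place of $r$. This expresses $\Delta_{h_0}\Delta_{g_1}\cdots\Delta_{g_{m+1}}F(u)$ as a sum of at most $Cr^{-m-2}$ terms $\Delta_h\Delta_{g_1}\cdots\Delta_{g_{m+1}}F(w)$, where $h$ is supported in a ball of radius $\eta r$. In each term some $g_j$ is affine near $\supp h$, so the term is bounded by $2^ma_{\Lambda'}(F)$.

3. Let $N=\lceil(m+1)\Lambda\rceil$ and $y_i=F(iw/N)$ for $0\le i\le N$. For $i\le m+1$ we have $iw/N=z_\rho$ with $z\in\cA_1$, so $|y_i|\le\|F_\rho\|_1$. The differences of order $m+2$ of this sequence are bounded by $p_\Lambda(F)$. The bound for $y_N$ follows by induction on $i$.

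4. Let $u,v\in\cA_\Lambda$, where $h=v-u$ is supported in $x_0+B_r$. Let $\ell$ be the first order Taylor polynomial of $u$ at $x_0$. Fix a smooth function $\chi$ that is supported in $B_2$ and equals $1$ near $B_1$, and set $w=\chi(\frac{\cdot-x_0}r)(u-\ell)$. Then $|D^2w|\le C$, and $u-w=\ell$ near $\supp h$. Thus
\[
|F(v)-F(u)|\le|F(w+h)|+|F(w)|+a_{\Lambda'}(F).
\]
It remains to translate $w$ and $w+h$ by $-x_0$ and to apply 3.
\end{proof}

\subsection{The Fourier--Laplace transform of the polarization}

The group $\SO(m)\times\SO(q)$ acts on $\cD$ by $u\mapsto B\circ u\circ A^{-1}$. Let $\cV$ be the vector space of all $F:\cD\to\R$ with $F(0)=0$ that are invariant under this group and under translations, and for which there is $s>m$ such that
\[
a_\Lambda(F)=0\quad\text{and}\quad\omega_\Lambda(F,r)=O(r^s)\text{ as }r\to0\qquad\text{for every }\Lambda.
\]
Let $S$ be the unit sphere of $\R^q$ if $q\ge2$, and let $S=\{1\}$ if $q=1$. We identify the $\SO(n)$-invariant forms $P$ on $\Gr$ with their values $P_0$ at the plane $\R^m$. These are the $\SO(m)\times\SO(q)$-invariant alternating forms on $\mathrm{Hom}(\R^m,\R^q)=\R^m\otimes\R^q$. For $k-1\in J$ and for $P$ of degree $m+1$, define
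\begin{align*}
L_k(u)&:=\int_{\R^m}\int_S\langle u,\nu\rangle\,e_k\big(D^2\langle u,\nu\rangle\big)\,d\nu\,dx,\\
C_P(u)&:=\int_{\R^m}P_0(Du,\partial_1Du,\dots,\partial_mDu)\,dx.
\end{align*}
Then $(L_k)_\epsilon=\epsilon^{m+2}L_k$ and $(C_P)_\epsilon=\epsilon^{m+1}C_P$.

\begin{proposition}\label{prop:flat}
Every $F\in\cV$ has the form $F=C_P+\sum_{k-1\in J}\gamma_kL_k$ with $\gamma_k\in\R$. Moreover, the functionals $L_k$ are linearly independent and the map $P\mapsto C_P$ is injective.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:estimates}.1, $F$ is bounded and uniformly continuous on each $\cA_\Lambda$. Letting $r\to0$ in Lemma \ref{lem:estimates}.2 gives $p_\Lambda(F)=0$. By Fr\'echet's theorem on functions with vanishing iterated differences, $F$ is a polynomial of degree at most $m+1$. Its homogeneous components are linear combinations of the functionals $u\mapsto F(iu)$, $1\le i\le m+1$, so they belong to $\cV$. We may thus assume that $F(u)=T(u,\dots,u)$, where $0\le k\le m$ and
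\[
T(u_0,\dots,u_k)=\frac1{(k+1)!}\Delta_{u_0}\cdots\Delta_{u_k}F(0)
\]
is symmetric, multilinear, and bounded on each $\cA_\Lambda^{k+1}$.

If $k=0$, then $T$ is a translation invariant distribution, so $F(u)=\int\langle y,u\rangle dx$ for some $y\in\R^q$. This vanishes for $q\ge2$ by $\SO(q)$-invariance, and it is a multiple of $L_0$ for $q=1$.

Let $k\ge1$. Since $a_\Lambda(F)=0$, the form $T$ vanishes if one argument is affine near the support of another, and in particular if two arguments have disjoint supports. Its Schwartz kernel is therefore supported on the diagonal of $(\R^m)^{k+1}$. By translation invariance, in the coordinates $(x_0,x_1-x_0,\dots,x_k-x_0)$ it is the product of the Lebesgue measure and a distribution supported at the origin. Thus
\[
T(u_0,\dots,u_k)=\int\langle u_0,E(u_1,\dots,u_k)\rangle dx
\]
for a multilinear differential operator $E$ with constant coefficients. As $E$ vanishes wherever one of its arguments is locally affine, it differentiates each argument at least twice. We encode $T$ by the Fourier--Laplace transform
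\[
\sigma(\xi_0,\dots,\xi_k)[y_0,\dots,y_k]:=\big\langle y_0,E\big(e^{\langle\xi_1,\cdot\rangle}y_1,\dots,e^{\langle\xi_k,\cdot\rangle}y_k\big)(0)\big\rangle,\qquad y_i\in\R^q,
\]
which we consider as a polynomial on $Z=\{\xi\in(\R^m)^{k+1}:\xi_0+\dots+\xi_k=0\}$. It is $\SO(m)\times\SO(q)$-invariant. Integration by parts shows that it is invariant under all permutations of the pairs $(\xi_i,y_i)$. Hence:
\begin{equation}\label{eq:order2}
\parbox{0.85\textwidth}{If any $k$ of the vectors $\xi_i$ are used as coordinates on $Z$, then every monomial of $\sigma$ has degree at least $2$ in each of them.}
\end{equation}
The part of $\sigma$ of total degree $l$ contributes a multiple of $r^{m+2(k+1)-l}$ to $F(u_r)$. Since $F(u_r)=O(r^s)$ with $s>m$, only $l\le2k+1$ occurs. By \eqref{eq:order2}, we are left with the degrees $2k$ and $2k+1$, which we treat separately.

\emph{Degree $2k$.} Here the degrees in \eqref{eq:order2} are exactly $2$. For $i\ne j$, the substitution $(\xi_i,\xi_j)\mapsto((1+t)\xi_i,\xi_j-t\xi_i)$ thus multiplies $\sigma$ by $(1+t)^2$. We use the coordinates $\xi_1,\dots,\xi_k$ and differentiate at $t=0$. Comparing the cases $j=0$ and $j\ge1$, we obtain
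\[
\Big\langle\xi_i,\frac{\partial}{\partial\xi_j}\Big\rangle\sigma=2\delta_{ij}\,\sigma,\qquad1\le i,j\le k.
\]
Consequently, transforming the tuple $(\xi_1,\dots,\xi_k)$ by a $(k\times k)$-matrix multiplies $\sigma$ by the square of its determinant. For tuples in a fixed $k$-dimensional subspace, this gives
\[
\sigma=\det(\langle\xi_i,\xi_j\rangle)_{i,j=1}^k\cdot Y
\]
with a multilinear form $Y$ on $\R^q$. By $\SO(m)$-invariance, $Y$ does not depend on the subspace. Permutations of $\xi_0,\dots,\xi_k$ act on the coordinates by matrices of determinant $\pm1$, so $Y$ is symmetric. Being $\SO(q)$-invariant, it is a multiple of $\int_S\prod_i\langle y_i,\nu\rangle d\nu$, which is nonzero if and only if $k-1\in J$. Finally, the coefficient of $t_1\cdots t_k$ in $e_k(\sum_it_i\xi_i\xi_i^T)$ is the Gram determinant of $\xi_1,\dots,\xi_k$. So for $k-1\in J$ the transform of $L_k$ is nonzero, and $\sigma$ is a multiple of it.

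\emph{Degree $2k+1$.} If $k<m$ or if $m$ is even, then $(\xi_1,\dots,\xi_k)$ and its negative lie in the same $\SO(m)$-orbit, so $\sigma=0$. Let $k=m$ be odd. By the first fundamental theorem for $\SO(m)$, an invariant of odd degree has the form
\[
\sigma=\det(\xi_1,\dots,\xi_m)\,\tau.
\]
Here $\tau$ is homogeneous of degree $m+1$. On $Z$, the determinant is alternating in $\xi_0,\dots,\xi_m$, so $\tau$ is alternating in the pairs $(\xi_i,y_i)$. Moreover, $\tau$ satisfies \eqref{eq:order2} with $1$ in place of $2$.

Let $I_i\subset\R[Z]$ be the ideal generated by the coordinates of $\xi_i$. As these ideals are generated by linear forms, \cite[Lemma 3.2]{ConcaHerzog} states that
\[
I_0\cdots I_m=\bigcap_{\emptyset\ne A\subset\{0,\dots,m\}}\Big(\sum_{i\in A}I_i\Big)^{|A|}.
\]
The components of $\tau$ belong to the right hand side. For $|A|\le m$ this follows by using coordinates that include the $\xi_i$, $i\in A$, and for $|A|=m+1$ it follows from $\deg\tau=m+1$. Thus
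\[
\tau(\xi)[y]=P_0(\xi_0\otimes y_0,\dots,\xi_m\otimes y_m)\qquad\text{for }\xi\in Z,
\]
where $P_0$ is a multilinear form on $\R^m\otimes\R^q$. By averaging, we may take $P_0$ to be alternating and $\SO(m)\times\SO(q)$-invariant.

On the other hand, polarizing the integrand of $C_P$ and inserting exponentials gives, up to a nonzero constant, the product of $P_0(\xi_0\otimes y_0,\dots,\xi_m\otimes y_m)$ and the determinant of the matrix with rows $(1,\xi_i)$. On $Z$ this determinant equals $(m+1)\det(\xi_1,\dots,\xi_m)$. Hence $\sigma$ is the transform of a multiple of $C_P$.

The $L_k$ are independent because they are nonzero and have different degrees. If $C_P=0$, then $P_0(\xi_0\otimes y_0,\dots,\xi_m\otimes y_m)=0$ on $Z$. Any $m+1$ vectors of $\R^m$ in general position can be rescaled by nonzero factors to have sum zero. So this expression vanishes for all $\xi_i$, and $P_0=0$.
\end{proof}

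In particular, $\cV$ is finite-dimensional and $\|\cdot\|_1$ is a norm on it. It is preserved by $Q\mapsto Q_r$, and
\begin{equation}\label{eq:decayV}
\|Q_r\|_1\le Cr^{m+1}\|Q\|_1\qquad\text{for }Q\in\cV,\ 0<r\le1.
\end{equation}

\section{Increments on graphs}\label{sec:increments}

\subsection{The increment of a local functional}

Call $(u,v)$ a \emph{pair} if $u,v:\R^m\to\R^q$ are smooth and $v-u$ has compact support. Graphs in $\R^n=\R^m\times\R^q$ carry the orientation of $\R^m$.

\begin{definition}
An \emph{increment} is a real-valued function $b$ on pairs with the following properties.
\begin{enumerate}
\item $b(u,v)+b(v,w)=b(u,w)$.
\item $b(u+g,v+g)=b(u,v)$ if $g$ vanishes near $\supp(v-u)$.
\item If a rigid motion maps the oriented graph of $(1-t)u+tv$ onto the oriented graph of a smooth map $w^t$ for every $t\in[0,1]$, then $b(u,v)=b(w^0,w^1)$.
\end{enumerate}
Its \emph{functional} is $F(u):=b(0,u)$, $u\in\cD$. We say that $b$ has \emph{order $s$} if $\|F_\epsilon\|_\Lambda=O(\epsilon^s)$ as $\epsilon\to0$ for every $\Lambda$.
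\end{definition}

By 3., $F$ is invariant under translations and under $\SO(m)\times\SO(q)$.

Let $\Phi$ be local and rigid motion invariant. For a pair $(u,v)$, consider the compact set
\[
K=\{(x,(1-t)u(x)+tv(x)):x\in\supp(v-u),\ t\in[0,1]\}.
\]
Choose $M\in\cM$ that coincides with the graph of $u$ near $K$. For instance, we may apply $(x,y)\mapsto(x,y+u(x))$ to a sphere that coincides with $\R^m$ in a large ball. Let $M'$ be obtained from $M$ by replacing this part of the graph of $u$ by the graph of $v$, and set
\[
b_\Phi(u,v):=\Phi(M')-\Phi(M).
\]
The manifold $M'$ is the image of $M$ under the time one map of the vector field $\chi(x,y)\,(0,v(x)-u(x))$, where $\chi=1$ on $K$ and $\chi$ is supported in an arbitrarily small neighborhood of $K$. By locality, $b_\Phi(u,v)$ does not depend on the choice of $M$. This gives property 2. The other two properties follow by choosing $M$ to coincide with the graph in a sufficiently large ball. Thus $b_\Phi$ is an increment.

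\begin{lemma}\label{lem:start}
If $\Phi$ is in addition H\"older continuous with exponent $\alpha$, then $b_\Phi$ has order $m+\alpha$. In case 3.\ of Corollary \ref{mc:Weyl}, it has order $m+2\beta$.
\end{lemma}

\begin{proof}
Fix $M\in\cM$ that coincides with $\R^m$ in the ball of radius $3$. For $u\in\cA_\Lambda$ and small $\epsilon$, let $U$ be a sum of $N\ge c\epsilon^{-m}$ translates of $u_\epsilon$ with disjoint supports in $B_1$, where $c=c(\Lambda)>0$. Then $F(U)=NF_\epsilon(u)$, and
\[
|U|\le C\epsilon^2,\qquad|DU|\le C\epsilon,\qquad|D^2U|\le\Lambda.
\]
Let $M'$ be obtained by inserting the graph of $U$ into $M$. It is the image of $M$ under a diffeomorphism that is $C^1$-close to the identity and has uniformly bounded second derivatives. Its reach is therefore bounded below independently of $u$ and $\epsilon$ by \cite[Theorem 4.19]{Federer}. Since $d(M,M')\le C\epsilon$, we obtain $N|F_\epsilon(u)|\le C\epsilon^\alpha$. The second claim follows in the same way from $d_H(M,M')\le C\epsilon^2$.
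\end{proof}

\subsection{Standard increments}\label{sec:standard}

The function $e_j(\II_\nu)$ is a linear combination of minors of the differential of the Gauss map. Hence each $H_j(M)$ is the integral of a fixed smooth $m$-form $\theta_j$ on $\R^n\times\Gr$ over the graph of the Gauss map. By Stokes' theorem, the right hand side of \eqref{eq:main} is the integral of the closed form
\begin{equation}\label{eq:Omega}
\Omega=\sum_{j\in J}c_j\,d\theta_j+P
\end{equation}
over the lifted isotopy $(t,x)\mapsto(f_t(x),G(t,x))$. It is thus additive under concatenation, and it is invariant under rigid motions and under homotopies with fixed endpoints. Evaluating it on the graphs of $(1-t)u+tv$, we obtain an increment. We call increments of this type \emph{standard}.

We need their behavior at small scales. If $X$ is the velocity field of an isotopy, then
\[
\frac d{dt}H_j(M_t)=\lambda_j\int_{M_t}\int_{S_x}\langle X,\nu\rangle\,e_{j+1}(\II_\nu)\,d\nu\,dx,
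\]
where $\lambda_{-1}=1$ and $\lambda_j=-(q+j)$ for $j\ge0$. This classical formula (compare \cite{Reilly}) follows by differentiating the volume of the tube of radius $\rho$, taken one-sided if $q=1$. Indeed, the outer boundary of the tube moves with normal speed $\langle X,\nu\rangle$ and has area element proportional to $\rho^{q-1}\det(1-\rho\,\II_\nu)\,d\nu\,dx$.

For $u\in\cA_\Lambda$, the graph of $tu_\epsilon$ has slope $t\epsilon Du(x)$ and Hessian $tD^2u(x)$ over the point $\epsilon x$. In the chart $\mathrm{Hom}(\R^m,\R^q)$ of $\Gr$, the form $P$ equals $P_0+O(\epsilon)$ at these slopes. Integrating over $t\in[0,1]$, we find that the functionals belonging to $H_j$ and to $P$ satisfy
\begin{equation}\label{eq:expansion}
F^{H_j}_\epsilon=\frac{\lambda_j}{j+2}\,\epsilon^{m+2}L_{j+1}+O(\epsilon^{m+3}),\qquad
F^P_\epsilon=\frac1{m+1}\,\epsilon^{m+1}C_P+O(\epsilon^{m+2})
\end{equation}
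uniformly on each $\cA_\Lambda$.

\subsection{Consequences of rotation invariance}

For $s>m$ set
\[
\kappa(s):=\frac{(s-m)^2}{s+2}.
\]
This is an increasing function of $s$, with $\kappa(s)<s-m$ and $\kappa(m+2)<1$.

\begin{lemma}\label{lem:rotation}
Let $b$ be an increment of order $s>m$. For every $\Lambda$ there are $C,\epsilon_0>0$ such that for $\epsilon\le\epsilon_0$ and $r\le1$,
\[
\omega_\Lambda(F_\epsilon,r)\le C(\epsilon r)^s,\qquad a_\Lambda(F_\epsilon)+p_\Lambda(F_\epsilon)\le C\epsilon^{s+\kappa(s)}.
\]
\end{lemma}

\begin{proof}
Write $b_\epsilon(u,v)=b(u_\epsilon,v_\epsilon)$. For $A$ in a bounded subset of $\mathrm{Hom}(\R^m,\R^q)$, consider the rotation
\[
R_A=\begin{pmatrix}1&-\epsilon A^T\\ \epsilon A&1\end{pmatrix}
\begin{pmatrix}(1+\epsilon^2A^TA)^{-1/2}&0\\0&(1+\epsilon^2AA^T)^{-1/2}\end{pmatrix}.
\]
It maps the graph of $-\epsilon A$ to $\R^m$. If points of $\R^n$ are written as $(\epsilon x,\epsilon^2y)$, then $R_A$ differs from $(x,y)\mapsto(x,y+Ax)$ by a linear map of norm $O(\epsilon^2)$. For small $\epsilon$ and $w\in\cA_{2\Lambda}$, it therefore maps the graph of $w_\epsilon$ onto the graph of $(w^A)_\epsilon$, where $w^A$ is smooth and
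\[
|D^2w^A|\le C,\qquad|w^A(x)-w(x)-Ax|\le C\epsilon^2(1+|x|).
\]
Since $\cA_{2\Lambda}$ is convex, $b_\epsilon(u,v)=b_\epsilon(u^A,v^A)$ for all $u,v\in\cA_{2\Lambda}$.

Assume that $u,v\in\cA_\Lambda$ agree outside of $x_0+B_r$, and take $A=-Du(x_0)$. Then there is a point $x_1$ such that $Du^A(x_1)=0$ and $u^A=v^A$ outside of $x_1+B_{2r}$. We subtract the constant $u^A(x_1)$ from both maps and translate $x_1$ to the origin. We then multiply both by $\chi(\cdot/r)$, where $\chi$ is a fixed cutoff function that equals $1$ near $B_2$. None of this changes $b_\epsilon$, and the resulting maps have the form $w_r,w'_r$ with $w,w'\in\cA_{\Lambda'}$. Thus
\[
|F_\epsilon(v)-F_\epsilon(u)|=|F_{\epsilon r}(w')-F_{\epsilon r}(w)|\le C(\epsilon r)^s.
\]

Now let $u,g,h\in\cA_\Lambda$, where $h\ne0$ and $g(x)=y+Ax$ near $\supp h$. Set $v=u+h$, and let $\chi$ be a fixed cutoff function that equals $1$ near $B_{2\Lambda}$. Then
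\begin{align*}
\Delta_g\Delta_hF_\epsilon(u)&=b_\epsilon(u+A,v+A)-b_\epsilon(u^A,v^A)\\
&=\big[F_\epsilon(\chi(v+A))-F_\epsilon(\chi v^A)\big]-\big[F_\epsilon(\chi(u+A))-F_\epsilon(\chi u^A)\big].
\end{align*}
The two arguments in each bracket lie in some $\cA_{\Lambda'}$ and differ by $O(\epsilon^2)$. Lemma \ref{lem:estimates}.1 with $r=\epsilon$ and the first estimate give $a_\Lambda(F_\epsilon)\le C\epsilon^{2s-m}$. Finally, Lemma \ref{lem:estimates}.2 gives
\[
p_\Lambda(F_\epsilon)\le C\epsilon^s\big(r^{s-m}+r^{-m-2}\epsilon^{s-m}\big),
\]
and we choose $r=\epsilon^{(s-m)/(s+2)}$.
\end{proof}

\section{Characterization of local invariant functionals}\label{sec:characterization}

\subsection{Improving the order}

\begin{lemma}\label{lem:blowup}
Let $b$ be an increment of order $s>m$, and let $s<s'\le s+\kappa(s)$. Then
\[
D(\epsilon):=\min_{Q\in\cV}\|F_\epsilon-Q\|_1=O(\epsilon^{s'})\qquad\text{as }\epsilon\to0.
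\]
\end{lemma}

\begin{proof}
For small $\epsilon$, choose $Q^\epsilon\in\cV$ with $\|(F-Q^\epsilon)_\epsilon\|_1=D(\epsilon)$. Then
\begin{equation}\label{eq:consecutive}
\|(Q^\epsilon-Q^{\epsilon'})_{\epsilon'}\|_1\le D(\epsilon)+D(\epsilon')\qquad\text{for }\epsilon'\le\epsilon.
\end{equation}
Assume that $D(\delta_j)\delta_j^{-s'}\to\infty$ for a sequence $\delta_j\to0$. Fix $t$ with $m<t<\min(s,m+1)$. Since $D(\epsilon)=O(\epsilon^s)$, the function $D(\epsilon)\epsilon^{-t}$ is bounded near $0$. Choose $\epsilon_j\in(0,\delta_j]$ where it is at least half of its supremum over $(0,\delta_j]$. As $t<s'$, we obtain
\begin{equation}\label{eq:choice}
D(\epsilon_j)\epsilon_j^{-s'}\to\infty,\qquad D(r\epsilon_j)\le2r^tD(\epsilon_j)\quad\text{for }r\le1.
\end{equation}
Consider the functionals
\[
F^j:=\frac{(F-Q^{\epsilon_j})_{\epsilon_j}}{D(\epsilon_j)}.
\]
They have distance $1$ from $\cV$ with respect to $\|\cdot\|_1$. We show that a subsequence converges to an element of $\cV$, which is a contradiction.

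Both $a_\Lambda$ and $p_\Lambda$ vanish on $\cV$. So Lemma \ref{lem:rotation} and \eqref{eq:choice} imply
\[
a_\Lambda(F^j)+p_\Lambda(F^j)\to0\qquad\text{for every }\Lambda.
\]
For $r=2^{-l}$, we write $Q^{\epsilon_j}-Q^{r\epsilon_j}$ as a telescoping sum over the scales $2^{-i}\epsilon_j$. Using \eqref{eq:decayV}, \eqref{eq:consecutive}, and \eqref{eq:choice}, we get
\[
\|(F^j)_r\|_1\le2r^t+C\sum_{i=1}^l2^{-(l-i)(m+1)}2^{-it}\le Cr^t,
\]
with $C$ independent of $j$. By monotonicity, such a bound holds for all $r\le1$. Lemma \ref{lem:estimates}.4 now shows that
\[
\limsup_{j\to\infty}\omega_\Lambda(F^j,r)\le C_\Lambda r^t\qquad\text{for }0<r\le\tfrac12.
\]
Since $F^j(0)=0$, Lemma \ref{lem:estimates}.1 yields $\limsup_j\|F^j\|_\Lambda<\infty$ and
\[
\limsup_{j\to\infty}\ \sup\big\{|F^j(u)-F^j(v)|:u,v\in\cA_\Lambda,\ \|u-v\|_\infty\le r^2\big\}\le C_\Lambda r^{t-m}.
\]
The right hand side tends to $0$ with $r$, and $\cA_\Lambda$ is totally bounded. As in the Arzel\`a--Ascoli theorem, a diagonal subsequence converges uniformly on every $\cA_\Lambda$. Its limit $F^\infty$ vanishes at $0$ and inherits the invariance properties of the $F^j$. Moreover, $a_\Lambda(F^\infty)=0$ and $\omega_\Lambda(F^\infty,r)=O(r^t)$. Thus $F^\infty\in\cV$.
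\end{proof}

\begin{proposition}\label{prop:expansion}
Let $b$ be an increment of order $s>m$. Then there is a standard increment $b^0$ such that the functional $\tilde F$ of $b-b^0$ has the following property: for every $\Lambda$, we have $\tilde F_\epsilon=0$ on $\cA_\Lambda$ for all sufficiently small $\epsilon$.
\end{proposition}

\begin{proof}
Assume first that $s\le m+2$, and choose $s'\in[s+\frac12\kappa(s),s+\kappa(s)]$ different from $m+1$ and $m+2$. We claim that $b-b^0$ has order $s'$ for a suitable standard increment $b^0$.

Let $Q^\epsilon$ be as in the previous proof. By Proposition \ref{prop:flat}, we may write $Q^\epsilon=Q^{\epsilon,1}+Q^{\epsilon,2}$, where $Q^{\epsilon,1}$ has the form $C_P$ and $Q^{\epsilon,2}$ is a linear combination of the $L_k$. The component $Q^{\epsilon,i}$ scales with exponent $m+i$. All norms on a finite-dimensional space are equivalent, so \eqref{eq:consecutive} and Lemma \ref{lem:blowup} give
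\[
\|Q^{\epsilon,i}-Q^{\epsilon',i}\|_1\le C\epsilon^{s'-m-i}\qquad\text{for }\epsilon/2\le\epsilon'\le\epsilon.
\]
If $s'>m+i$, then $Q^{\epsilon,i}$ has a limit $Q^{(i)}$ as $\epsilon\to0$. If $s'<m+i$, we set $Q^{(i)}=0$. In both cases, summing over dyadic scales gives $\|Q^{\epsilon,i}-Q^{(i)}\|_1=O(\epsilon^{s'-m-i})$. Hence
\[
\|F_\epsilon-\epsilon^{m+1}Q^{(1)}-\epsilon^{m+2}Q^{(2)}\|_1=O(\epsilon^{s'}).
\]
Since $\|F_\epsilon\|_1=O(\epsilon^s)$, we can only have $Q^{(i)}\ne0$ if $m+i\ge s$, and then $m+i+1>s'$. By \eqref{eq:expansion}, there is therefore a standard increment $b^0$ of order $s$ such that the functional $\tilde F$ of $b-b^0$ satisfies $\|\tilde F_\epsilon\|_1=O(\epsilon^{s'})$. Applying Lemma \ref{lem:estimates}.3 with $\rho=\Lambda$, and Lemma \ref{lem:rotation} to $b-b^0$, we obtain
\[
\|\tilde F_\epsilon\|_\Lambda\le C\big(\|\tilde F_{\Lambda\epsilon}\|_1+p_{\Lambda'}(\tilde F_\epsilon)\big)=O(\epsilon^{s'}).
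\]
This proves the claim.

As $\kappa$ is increasing, finitely many repetitions yield a standard increment $b^0$ such that $b-b^0$ has some order $s''>m+2$. For $u\in\cA_\Lambda$ and $\epsilon$ small in terms of $\Lambda$, Lemma \ref{lem:estimates}.1 and Lemma \ref{lem:rotation} give
\[
|\tilde F_\epsilon(u)|\le Cr^{-m-2}(\epsilon r)^{s''}\qquad\text{for all }r\le1.
\]
Letting $r\to0$ completes the proof.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{mt:main}]
Let $\Phi$ be local, rigid motion invariant, and H\"older continuous. By Lemma \ref{lem:start}, we may apply Proposition \ref{prop:expansion} to $b_\Phi$. Let $c_j$ and $P$ be the data of the resulting standard increment. For an isotopy in $\cM$, let $\Theta$ be the difference of the two sides of \eqref{eq:main}. It is additive under concatenation, and invariant under rigid motions and under homotopies with fixed endpoints. We have to show that $\Theta=0$.

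Since $[0,1]$ is connected, it suffices to treat isotopies that stay in an arbitrarily small convex $C^2$-neighborhood of an embedding $f_0$. For small $\epsilon$, choose a partition of unity $(\chi_i)$ on $M$ such that the sets $f_0(\supp\chi_i)$ have diameter at most $\epsilon$. If the neighborhood is small enough, depending on this partition, then the isotopy is homotopic to the polygonal path through the embeddings
\[
f_0+(\chi_1+\dots+\chi_i)(f_1-f_0),
\]
and this path is as $C^2$-close to $f_0$ as we wish.

Consider one segment of this path. After a rigid motion, its initial manifold is tangent to $\R^m$ at the origin, which is the image of a point of $\supp\chi_i$. Near the origin, the manifolds of the segment are then graphs over $B_{4\epsilon}$ that agree outside of $B_{2\epsilon}$, and their Hessians are bounded in terms of $f_0$ alone. After multiplication by a cutoff function, the first and the last of these graphs are given by maps $w_\epsilon$ and $w'_\epsilon$ with $w,w'\in\cA_\Lambda$, where $\Lambda$ does not depend on $\epsilon$. The value of $\Theta$ on the segment is $\tilde F_\epsilon(w')-\tilde F_\epsilon(w)$. By Proposition \ref{prop:expansion}, this is zero if $\epsilon$ was chosen small enough. This proves \eqref{eq:main}.

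If the right hand side of \eqref{eq:main} vanishes for all isotopies, then so does the corresponding standard increment. By \eqref{eq:expansion} and Proposition \ref{prop:flat}, we obtain first $P=0$ and then $c_j=0$ for all $j$. This proves uniqueness.

Conversely, assume that $\Phi$ satisfies \eqref{eq:main}. The pullback of the form $\Omega$ from \eqref{eq:Omega} vanishes where the isotopy is stationary, so $\Phi$ is local. It is clearly translation invariant. For rotation invariance, we may assume $n\ge3$, as $P=0$ for $n=2$. If $X,Y$ are vector fields on $\Gr$ induced by $\mathfrak{so}(n)$, then $i_YP$ is closed, so $i_{[X,Y]}P=\mathcal L_Xi_YP$ is exact. Since $\mathfrak{so}(n)$ is spanned by commutators, every form $i_XP$ is exact. Thus $\int G^*P=0$ for the isotopies $\exp(tX)M$, and $\Phi$ is rotation invariant.

It remains to show that $\Phi$ is H\"older continuous. Let $M,M'$ be as in Definition \ref{def:main}, with $d=d(M,M')$ small. All implied constants depend only on $r$ and $\Omega$. By \cite[Theorem 4.18]{Federer}, a chord of length $l$ of either manifold makes an angle $O(l)$ with the tangent planes at its endpoints. The volumes of the manifolds and the local Lipschitz constants of their Gauss maps are bounded.

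Let $\pi:M'\to M$ be the nearest point projection. The oriented tangent planes at $x'$ and $\pi(x')$ have distance $O(d)$, so $\pi$ is an orientation preserving local diffeomorphism. It is injective, because two points in the same fiber would span a chord of length at most $2d$ that is normal to $M$. It is surjective, because its image is open, closed, and meets every component. The maps $f_t=(1-t)\,\mathrm{id}+t\pi^{-1}$ thus define an isotopy from $M$ to $M'$ along normal segments, and their differentials are within $O(d)$ of the inclusion. The lift of this isotopy to $\R^n\times\Gr$ moves each point by $O(d)$. It is therefore homotopic to the geodesic homotopy between its endpoints, which are maps with bounded derivative. This homotopy has $(m+1)$-volume $O(d)$. Since $\Omega$ is closed, $|\Phi(M')-\Phi(M)|=O(d)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mc:curves}]
Here $J=\{0\}$ and $H_0$ is the length. Moreover, $\Gr=S^2$, so $P$ is a multiple of the area form. By Fuller's formula \cite{Fuller}, the change of the writhe along an isotopy is, up to sign, $\frac1{2\pi}$ times the signed area swept out by the unit tangent vector. The claim follows from Theorem \ref{mt:main}.
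\end{proof}

\begin{proof}[Proof of Corollary \ref{mc:Weyl}]
We have to show that $P=0$. If $m$ is even, then $-\mathrm{id}\in\SO(m)$ maps $P_0$ to $-P_0$. If $q=1$, then $\Gr=S^m$ carries no nonzero $(m+1)$-form.

In the remaining cases, let $F$ be the functional of $b_\Phi$. By Theorem \ref{mt:main} and \eqref{eq:expansion},
\[
C_P=(m+1)\lim_{\epsilon\to0}\epsilon^{-m-1}F_\epsilon.
\]
In case 2., $F$ is invariant under $u\mapsto u(-\,\cdot)$, whereas $C_P$ involves $2m+1$ derivatives and changes its sign. In case 3., the limit vanishes by Lemma \ref{lem:start}. In both cases $C_P=0$, so $P=0$ by Proposition \ref{prop:flat}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS}
M.~F. Atiyah, V.~K. Patodi, and I.~M. Singer.
Spectral asymmetry and Riemannian geometry. I.
\emph{Math. Proc. Cambridge Philos. Soc.}, 77:43--69, 1975.

\bibitem{CCM}
F.~Chazal, D.~Cohen-Steiner, and Q.~M\'erigot.
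Boundary measures for geometric inference.
\emph{Found. Comput. Math.}, 10:221--240, 2010.

\bibitem{ChernSimons}
S.-S. Chern and J.~Simons.
Characteristic forms and geometric invariants.
\emph{Ann. of Math. (2)}, 99:48--69, 1974.

\bibitem{ConcaHerzog}
A.~Conca and J.~Herzog.
Castelnuovo--Mumford regularity of products of ideals.
\emph{Collect. Math.}, 54:137--152, 2003.

\bibitem{deRhamTolley}
C.~de~Rham and A.~J. Tolley.
DBI and the Galileon reunited.
\emph{J. Cosmol. Astropart. Phys.}, 2010(5):015, 2010.

\bibitem{Federer}
H.~Federer.
Curvature measures.
\emph{Trans. Amer. Math. Soc.}, 93:418--491, 1959.

\bibitem{FuWannerer}
J.~H.~G. Fu and T.~Wannerer.
Riemannian curvature measures.
\emph{Geom. Funct. Anal.}, 29:343--381, 2019.

\bibitem{Fuller}
F.~B. Fuller.
Decomposition of the linking number of a closed ribbon: a problem from molecular biology.
\emph{Proc. Natl. Acad. Sci. USA}, 75:3557--3561, 1978.

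\bibitem{GoodeyWeil}
P.~Goodey and W.~Weil.
Distributions and valuations.
\emph{Proc. London Math. Soc. (3)}, 49:504--516, 1984.

\bibitem{Hadwiger}
H.~Hadwiger.
\emph{Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie}.
Springer, Berlin, 1957.

\bibitem{HTW}
K.~Hinterbichler, M.~Trodden, and D.~Wesley.
Multi-field galileons and higher co-dimension branes.
\emph{Phys. Rev. D}, 82:124018, 2010.

\bibitem{KnoerrSupport}
J.~Knoerr.
The support of dually epi-translation invariant valuations on convex functions.
\emph{J. Funct. Anal.}, 281:109059, 2021.

\bibitem{KnoerrUnitary}
J.~Knoerr.
Unitarily invariant valuations on convex functions.
arXiv preprint, 2021.

\bibitem{KnoerrPolytopes}
J.~Knoerr.
Rigid motion invariant valuations on polytopes.
arXiv:2608.19110, 2026.

\bibitem{Ostrand}
P.~A. Ostrand.
Dimension of metric spaces and Hilbert's problem 13.
\emph{Bull. Amer. Math. Soc.}, 71:619--622, 1965.

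\bibitem{Reilly}
R.~C. Reilly.
Variational properties of functions of the mean curvatures for hypersurfaces in space forms.
\emph{J. Differential Geom.}, 8:465--477, 1973.

\bibitem{Schneider}
R.~Schneider.
Curvature measures of convex bodies.
\emph{Ann. Mat. Pura Appl. (4)}, 116:101--134, 1978.

\bibitem{Simon}
L.~Simon.
Schauder estimates by scaling.
\emph{Calc. Var. Partial Differential Equations}, 5:391--407, 1997.

\bibitem{WangWu}
S.~Wang and S.~Wu.
The spherical Hadwiger theorem.
arXiv:2608.27305, 2026.

\bibitem{Weyl}
H.~Weyl.
On the volume of tubes.
\emph{Amer. J. Math.}, 61:461--472, 1939.

\bibitem{Zahle}
M.~Z\"ahle.
Approximation and characterization of generalised Lipschitz--Killing curvatures.
\emph{Ann. Global Anal. Geom.}, 8:249--260, 1990.

\end{thebibliography}

\end{document}
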